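\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pg}{\overline{p}_g}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ithm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The support of equivariant quantum Schubert products]{The support of equivariant quantum Schubert products on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
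We prove a necessary and sufficient condition for the vanishing of a structure constant in the equivariant quantum cohomology, and in the equivariant quantum $K$-theory, of any homogeneous variety $G/P$. The terms of an equivariant product of Schubert classes are exactly those which lie above every factor in the quantum Bruhat order, and below a term of the non-equivariant product in the quantum weak order. For a divisor class this is Mihalcea's theorem that the Chevalley formula has no mixed terms. We also find all the monomials of each cohomological structure constant, and the minimal monomials of each $K$-theoretic one.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which coefficients vanish in a product of Schubert classes in the equivariant quantum (EQ) cohomology or $K$-theory of $X=G/P$, in terms of the non-equivariant product of the same classes. Here $G$ is any complex semisimple group and $P$ is any parabolic subgroup.

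Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $W^P$ be the set of minimal representatives for $W/W_P$, and let $\sigma^u$ be the class of the Schubert variety $X^u=\overline{B^-uP/P}$. We treat the two theories together, so that in $K$-theory $\sigma^u$ means $[\cO_{X^u}]$. The EQ multiplication is written
\[ \sigma^u\circ\sigma^v=\sum_{w,d}c_{u,v}^{w,d}\,q^d\sigma^w . \]
Its non-equivariant specialization is denoted $\star$ and is called the \emph{ordinary} product. A pair $x=(w,d)$ is a \emph{term} of a product if the coefficient of $q^d\sigma^w$ in it is nonzero.

In cohomology $c_{u,v}^{w,d}$ is a homogeneous polynomial in the simple roots. It is called \emph{mixed} if $d\neq0$ and its polynomial degree is positive. Mihalcea \cite[Thm.~1]{Mi1} proved that the mixed coefficients vanish when $\sigma^u$ is a divisor class, and obtained from this the EQ Chevalley formula. More generally, he showed that for $d\neq 0$ the coefficient vanishes once its polynomial degree is at least $\ell(u)$. We replace this sufficient condition by an exact one.

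The statement uses two partial orders on the pairs $(w,d)$, both described in \S\ref{orders}. The \emph{quantum Bruhat order} $\leqslant$ comes from curve neighborhoods: $u\leqslant(w,d)$ means that a curve of degree $d$ joins $X^u$ to $X_w=\overline{BwP/P}$. The \emph{quantum weak order} $\leqslant_L$ is generated by left multiplication with the simple reflections of the affine Weyl group.

\begin{ithm}\label{support}
Let $u_0,\dots,u_n\in W^P$, with $n\geqslant1$, and let $x=(w,d)$. Both in cohomology and in $K$-theory, the following are equivalent:
\begin{enumerate}
\item[(a)] $x$ is a term of the EQ product $\sigma^{u_0}\circ\cdots\circ\sigma^{u_n}$.
\item[(b)] $u_i\leqslant x$ for all $i$, and $x\leqslant_Lx'$ for some term $x'$ of the ordinary product $\sigma^{u_0}\star\cdots\star\sigma^{u_n}$.
\item[(c)] $u_i\leqslant x$ for all $i$, and $x$ is a term of an ordinary product $\sigma^{u_0}\star\sigma^{u'_1}\star\cdots\star\sigma^{u'_n}$ with $u_i'\leqslant_Lu_i$ for $1\leqslant i\leqslant n$.
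\end{enumerate}
\end{ithm}

By (b), a single ordinary product controls the whole equivariant product. Quantum terms are needed for this even when $d=0$, since a classical ordinary product may be zero. Condition (c) contains both vanishing results of \cite{Mi1}. It also shows that the divisors and the unit are the only Schubert classes without mixed coefficients (Cor.~\ref{chev}).

The second theorem describes the nonzero coefficients. Let $\Delta$ be the set of simple roots. For $\beta\in\Delta$ put $t_\beta=\beta$ in cohomology and $t_\beta=1-e^{-\beta}$ in $K$-theory, and expand the coefficients in these variables. Let $x=(w,d)$ be a term of $\sigma^{u_0}\circ\cdots\circ\sigma^{u_n}$, and let $X_{w(d)}$ be the union of the curves of degree $d$ which meet $X_w$. For $K\subset\Delta$, let $F_K\subset X$ be the orbit of the point $w(d)P$ under the Levi subgroup with simple roots $K$. It is a flag variety, and $X^{u_i}\cap F_K$ is a Schubert variety in it, with index $\bar u_i$ say (see \S\ref{monos}). Consider the product
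\[ \sigma^{\bar u_0}\circ\cdots\circ\sigma^{\bar u_n} \]
in the EQ \emph{cohomology} of $F_K$. Its terms are given by Thm.~\ref{support}, and through the inclusion $F_K\subset X$ each of them determines a pair for $X$. Define $\rho(K)$ to be the least polynomial degree of the coefficient of a term $y$ with $y\leqslant x$.

\begin{ithm}\label{monomials}
In either theory, let $c\ne0$ be the coefficient of $q^d\sigma^w$ in $\sigma^{u_0}\circ\cdots\circ\sigma^{u_n}$. The monomials of $c$ which are minimal under divisibility are exactly the $\prod t_\beta^{\nu_\beta}$ such that
\[ \sum_{\beta\in K}\nu_\beta\geqslant\rho(K)\quad\text{for all }K\subset\Delta,\qquad \sum_{\beta\in\Delta}\nu_\beta=\rho(\Delta). \]
In cohomology these are all the monomials of $c$.
\end{ithm}

The Chevalley formula of \cite{Mi1} was reproved with curve neighborhoods by Buch and Mihalcea \cite{BM2}, and the necessity of $u_i\leqslant x$ is immediate from their point of view. It was extended to quantum $K$-theory in \cite{BCMP2,LNS,Ka}. The signs of all the coefficients are known, by \cite{Mi2} in cohomology and by the recent work of Buch, Chaput, Mihalcea and Perrin \cite{BCMP3} in $K$-theory (see also \cite{Pos} for $G/B$). These positivity theorems leave open which coefficients are zero.

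The closest earlier criteria concern cohomology in type A with $d=0$. Anderson, Richmond and Yong \cite{ARY} characterized nonvanishing for Grassmannians, and suggested looking for a quantum extension; their Prop.~2.1 contains (a)$\Leftrightarrow$(c) for two factors in that case. For complete flags, a criterion of the same kind as (c) was conjectured by Chen, Fan, Xiong and Yao \cite{CFXY}, and a proof appears in \cite[\S B.1.8]{ZHYMK}. A description of the monomials by linear inequalities was asked for, again for Grassmannians with $d=0$, in \cite[Conj.~6.11, Problem~6.12]{RYY}.

Our proofs study the locus $D_x$ of translates of the Schubert varieties for which the relevant curves exist. In \S\ref{incidence} we attach to $x$ a cycle, or a sheaf, which is either zero or has support exactly $D_x$. In $K$-theory this is a relative version of the vanishing argument of \cite{BCMP3}, which builds on \cite{Br,AGM}; the nef and big divisor we use is taken from there. In \S\ref{loops} we let polynomial loops in $G$ act on the curves, as in the theory of semi-infinite flags \cite{FM}. This sweeps $D_x$ out to the whole space of translates while $x$ climbs the weak order. For Thm.~\ref{monomials} we also use the description of positive multidegrees in \cite{CCLMZ}.

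Two limits of the results should be stated. The vanishing of the ordinary coefficients is the input of both theorems, and we give no combinatorial rule for it. In $K$-theory, the non-minimal monomials are not determined.

\section{Two orders on the quantum Schubert basis}\label{orders}

We may assume that $G$ is simply connected. Let $U$ be the unipotent radical of $B$, let $\Phi^+$ be the set of positive roots, and let $\Phi_P$ be the root system of the Levi subgroup of $P$. The variety $X_w$ has dimension $\ell(w)$ and boundary $\partial X_w=X_w\smallsetminus BwP/P$. The variety $X^u$ has codimension $\ell(u)$. (In \cite{Mi1} the roles of $B$ and $B^-$ are exchanged.)

The group $H_2(X,\z)$ is the quotient of the coroot lattice by the coroots of $\Phi_P$. A \emph{degree} is an effective class in it, and $e\leqslant d$ means that $d-e$ is a degree. For $\alpha\in\Phi^+\smallsetminus\Phi_P$ the class of $\alpha^\vee$ is a nonzero degree $d(\alpha)$. A \emph{pair} is an element $x=(w,d)$ with $w\in W^P$ and $d$ a degree. We identify $u\in W^P$ with $(u,0)$.

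The union of the genus zero stable curves of degree $d$ which meet $X_w$ is a Schubert variety \cite{BCMP1}. We denote it by $X_{w(d)}$, with $w(0)=w$. An explicit formula for $w(d)$, as a Hecke product, is proved in \cite{BM2}. The quantum Bruhat order is defined by
\[ (v,e)\leqslant(w,d)\iff e\leqslant d\ \text{ and }\ X_v\subset X_{w(d-e)} . \]
It is transitive because curves can be glued. Only finitely many pairs lie below a given one.

Let $\widetilde\Delta$ consist of the simple roots together with the lowest root of each simple factor of $G$. Put $\epsilon_\beta=0$ if $\beta$ is simple and $\epsilon_\beta=1$ otherwise. We say that $\beta\in\widetilde\Delta$ is an \emph{ascent} of $x=(w,d)$ if $w^{-1}\beta\in\Phi^+\smallsetminus\Phi_P$. In this case we put
\[ s_\beta x=\bigl(\lfloor s_\beta w\rfloor,\ d+\epsilon_\beta\, d(w^{-1}\beta)\bigr), \]
where $\lfloor\ \rfloor$ denotes the representative in $W^P$. The quantum weak order is generated by the relations $x\leqslant_Ls_\beta x$, for $\beta$ an ascent of $x$. On $W^P$ it is the usual left weak order. These steps appear in \cite{LS} and \cite{LNSSS}; no result about them will be assumed.

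\section{Equivariant quantum cohomology and $K$-theory}\label{eq}

Let $\xi_w$ be the equivariant class $[X_w]$ in cohomology and $[\cO_{X_w}(-\partial X_w)]$ in $K$-theory. Write $\int$ for the equivariant push-forward to a point. Then $\int_X\sigma^u\xi_w=\delta_{u,w}$.

Fix $n\geqslant1$, put $z_0=0$, and choose general points $z_1,\dots,z_n\in\cx^*$. Let $\cM=\cM_d$ be the fiber of the forgetful map $\overline{\cM}_{0,n+2}(X,d)\to\overline M_{0,n+2}$ over $(\pp^1;z_0,\dots,z_n,\infty)$. It is a smooth proper Deligne--Mumford stack with normal crossing boundary, and its coarse space $M$ is projective \cite{FP}. Its interior is the space of morphisms $\pp^1\to X$ of degree $d$, so it is irreducible \cite{KP,T}. The evaluation maps are denoted $\ev_0,\dots,\ev_n,\ev_\infty$.

The source of a map in $\cM$ consists of a main component $\pp^1$ and of trees of nonzero degree attached to it. Let $\partial_\infty\subset\cM$ be the reduced divisor of maps with a tree attached at $\infty$. Put $\eta=1$ in cohomology and $\eta=[\cO(-\partial_\infty)]$ in $K$-theory.

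\begin{lemma}\label{formula}
The coefficient of $q^d\sigma^w$ in $\sigma^{u_0}\circ\cdots\circ\sigma^{u_n}$ is
\[ \int_{\cM}\eta\cdot\ev_\infty^*\xi_w\cdot\prod_{i=0}^n\ev_i^*\sigma^{u_i}. \]
\end{lemma}

\begin{proof}
This is standard in cohomology. In $K$-theory, the case $n=1$ is \cite[Remark~5.3]{BM1} and \cite[Prop.~2.2]{BCMP3}. We recall the argument, which works for every $n$.

Let $\Psi=1+\sum_{e\ne0}q^e\,\ev_{2*}\ev_1^*$ be the operator defined by the two-pointed moduli spaces. The quantum metric is then $\int_X\Psi(\gamma)\gamma'$. Push $\ev_\infty^*\gamma\cdot\prod\ev_i^*\sigma^{u_i}$ forward to $\overline M_{0,n+2}$. Compute the rank of the result at a general point, and also at a maximally degenerate point by the splitting axiom \cite{G2,L}. As $\gamma$ is arbitrary, this gives
\[ \sum_dq^d\,\ev_{\infty*}\Bigl(\prod\ev_i^*\sigma^{u_i}\Bigr)=\Psi(\sigma^{u_0}\circ\cdots\circ\sigma^{u_n}), \]
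with the push-forwards on the left taken from $\cM_d$.

The divisor $\partial_\infty$ is the union of the divisors $\cM_{d-e}\times_X\overline\cM_{0,2}(X,e)$, for $0\neq e\leqslant d$. Their nonempty $k$-fold intersections are the stacks
\[ \cM_{d_0}\times_X\overline\cM_{0,2}(X,d_1)\times_X\cdots\times_X\overline\cM_{0,2}(X,d_k), \]
with $\sum d_j=d$ and $d_1,\dots,d_k\ne0$. By inclusion--exclusion, inserting $\eta$ on the left has the effect of applying $\sum_k(1-\Psi)^k=\Psi^{-1}$. It remains to pair with $\xi_w$.
\end{proof}

Choose a dominant weight $\lambda$ with stabilizer $W_P$. Then $X\subset\pp(V)$, where $V$ is the irreducible representation of highest weight $\lambda$. Let $N=\langle\lambda,d\rangle$. Givental's Main Lemma \cite[\S11]{G1} (see also \cite[\S3.1]{BCMP3}) gives a morphism
\[ \phi:M\longrightarrow\pp\bigl(V[z]_{\leqslant N}\bigr). \]
It sends a stable map to the polynomial vector which represents the main component, multiplied by $(z-a)^{\langle\lambda,e\rangle}$ for each tree of degree $e$ attached at a point $a\in\cx$. In particular $\phi$ is injective on the interior of $M$, and the polynomial $\phi(f)$ has degree less than $N$ exactly when $f\in\partial_\infty$.

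For $x=(w,d)$ put $v_x=z^Nv_{w\lambda}$, where $v_{w\lambda}\in V$ is a fixed vector of weight $w\lambda$. Let $\Theta_x$ be the linear form on $V[z]$ which takes the coefficient of $v_x$ in the weight decomposition. If $\ev_\infty(f)\in X_w$, then
\begin{equation}\label{theta}
\Theta_x(\phi(f))=0\iff f\in\partial_\infty\ \text{ or }\ \ev_\infty(f)\in\partial X_w .
\end{equation}
A morphism $f:\pp^1\to X$ is said to have \emph{type} $x$ if it has degree $d$ and $f(\infty)\in BwP/P$. We then write $F_f\in V[z]$ for the representative of $\phi(f)$ with $\Theta_x(F_f)=1$.

\section{The incidence variety}\label{incidence}

In this section the equivariant and the ordinary coefficients are both related to one property of an incidence variety. From now on $u_0,\dots,u_n$ are fixed.

Let $\cB=(G/B^-)^n$, with base point $o$. The open cell $\af=U^no$ is $T$-isomorphic to $\mathrm{Lie}(U)^n$, so its weights are positive roots. Hence a closed $T$-stable subset of $\cB$ meets $\af$ if and only if it contains $o$.

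For $b=(g_iB^-)\in\cB$ put $X(b)=\prod_{i=1}^ng_iX^{u_i}\subset X^n$, and let $\cX\subset\cB\times X^n$ be the total space of this family. Write $\ev=(\ev_1,\dots,\ev_n)$. For $x=(w,d)$ define
\begin{align*}
Y_x&=\ev_0^{-1}(X^{u_0})\cap\ev_\infty^{-1}(X_w)\subset M,\\
I_x&=\{(b,f)\in\cB\times Y_x:\ \ev(f)\in X(b)\}.
\end{align*}
Let $D_x\subset\cB$ be the image of $I_x$. It is closed and $T$-stable. Let $I_x^\circ\subset I_x$ be the open set where $f$ is a morphism $\pp^1\to X$ of type $x$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $Y_x$ is nonempty if and only if $u_0\leqslant x$. The point $o$ lies in $D_x$ if and only if $u_i\leqslant x$ for $0\leqslant i\leqslant n$.
\item If $y\leqslant x$ then $D_y\subset D_x$.
\item Assume $u_0\leqslant x$. Then $Y_x$, $I_x$ and $D_x$ are irreducible, and $Y_x$ meets every nonempty $U$-stable open subset of $\ev_\infty^{-1}(X_w)$. In particular $I_x^\circ$ is dense in $I_x$.
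\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in (1) are necessary by the definition of $w(d)$. For sufficiency, take the constant map with value $w(d)P$. If $d\neq0$, attach to it at $\infty$ a curve of degree $d$ which joins this point to $X_w$. Attaching a curve at the last marked point also proves (2).

For (3), note that a $G$-equivariant map from an irreducible variety to $X$ is Zariski locally trivial, with irreducible fibers. Therefore $M_w=\ev_\infty^{-1}(X_w)$ is irreducible, and so is the bundle
\[ \{(gB^-,f)\in G/B^-\times M_w:\ \ev_0(f)\in gX^{u_0}\}\longrightarrow M_w . \]
The map $(g,f)\mapsto(gB^-,gf)$ identifies $U\times Y_x$ with an open subset of this bundle. Thus $Y_x$ is irreducible and $UY_x$ is dense in $M_w$. Finally, $I_x\to Y_x$ is a pull-back of $\cX\to X^n$, which is locally trivial with irreducible fibers.
\end{proof}

Assume $u_0\leqslant x$. Identify $\{\Theta_x\ne0\}\subset\pp(V[z]_{\leqslant N})$ with the affine space $\{\Theta_x=1\}$, and put
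\[ J_x=(\mathrm{id}\times\phi)(I_x)\cap\{\Theta_x\neq0\}. \]
This is the closure of $\{(b,F_f):(b,f)\in I_x^\circ\}$ in $\cB\times V[z]_{\leqslant N}$. It is irreducible, it dominates $D_x$, and it is birational to $I_x$ over $D_x$.

We recall the logarithmic geometric genus of a variety $S$ of pure dimension \cite[Ch.~11]{I}. Take a resolution of $S$ and a smooth compactification $\overline S$ of it, with simple normal crossing boundary $\partial$. Then $\pg(S)=h^0(\overline S,K_{\overline S}+\partial)$ is independent of the choices. It is additive over components and invariant under proper birational morphisms. We need one more property:
\begin{itemize}
\item[($*$)] If $\pg(S)>0$ and $\tau$ is a regular function on $S$, nonconstant on each component, then a general level set of $\tau$ has $\pg>0$.
\end{itemize}
To see this, choose $\overline S$ so that $\tau$ extends to a morphism $\overline S\to\pp^1$. A nonzero section of $K_{\overline S}+\partial$ stays nonzero on a general fiber, where by adjunction it is a logarithmic top form.

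\begin{defn}
A pair $x$ with $u_0\leqslant x$ is {\bf admissible} in cohomology if the general fiber of $J_x\to D_x$ is finite. It is admissible in $K$-theory if this general fiber has $\pg>0$.
\end{defn}

\begin{lemma}[Main Lemma]\label{main}
Assume $u_0\leqslant x$. In either theory:
\begin{enumerate}
\item $x$ is a term of $\sigma^{u_0}\circ\cdots\circ\sigma^{u_n}$ if and only if $x$ is admissible and $o\in D_x$.
\item $x$ is a term of $\sigma^{u_0}\star\cdots\star\sigma^{u_n}$ if and only if $x$ is admissible and $D_x=\cB$.
\item $x$ is a term of some product $\sigma^{u_0}\star\sigma^{u_1'}\star\cdots\star\sigma^{u_n'}$ with $u_i'\leqslant_Lu_i$ if and only if $x$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Define equivariant classes on $X^n$ and on $\cB$ by
\[ \gamma=\ev_*\bigl(\eta\cdot\ev_0^*\sigma^{u_0}\cdot\ev_\infty^*\xi_w\bigr),\qquad
\zeta=\mathrm{pr}_{\cB*}\bigl([\cX]\cdot\mathrm{pr}_{X^n}^*\gamma\bigr). \]

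{\it Step 1: The coefficients in terms of $\zeta$.}
The family $\cX$ is locally trivial over $\cB$. By Lemma \ref{formula}, the equivariant coefficient in (1) is the restriction $\zeta|_o$. The ordinary coefficient in (2) is therefore the degree zero part of $\zeta$ in cohomology, and the rank of $\zeta$ in $K$-theory.

Now forget the torus, and integrate $\zeta$ over a product $\Omega$ of $B^-$-stable Schubert varieties. The result is the pairing of $\gamma$ with the push-forward of $[\cX|_\Omega]$ to $X^n$. Through Bott--Samelson resolutions, this push-forward is computed by successive maps $P_\beta^-\times^{B^-}X^u\to X$, with $P_\beta^-\supset B^-$ a minimal parabolic subgroup. Such a map is birational onto $X^{s_\beta u}$ if $s_\beta u<u$, and is a $\pp^1$-bundle over $X^u$ otherwise. Since these varieties have rational singularities, the push-forward is either zero or $\sigma^{u_1'}\otimes\cdots\otimes\sigma^{u_n'}$ with $u_i'\leqslant_Lu_i$. Every such class arises from some $\Omega$. The classes of the varieties $\Omega$ form a basis and the pairing on $\cB$ is perfect. So the first condition in (3) holds if and only if $\zeta$ is non-equivariantly nonzero.

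{\it Step 2: A resolution of $I_x$.}
Consider the map
\[ B^-\times B\times\cM\longrightarrow X\times X,\qquad(g,g',f)\mapsto(g\,\ev_0(f),\,g'\ev_\infty(f)). \]
It is smooth, because $\mathrm{Lie}(B^-)\oplus\mathrm{Lie}(B)$ and the diagonal span $\mathrm{Lie}(G)\oplus\mathrm{Lie}(G)$. The same holds with $\cM$ replaced by any boundary stratum, since the strata are smooth and $G$-stable.

Let $\widetilde X^u\to X^u$ and $\widetilde X_w\to X_w$ be Bott--Samelson resolutions, equivariant for $B^-$ and $B$ respectively. Let $\partial\widetilde X_w$ be the reduced preimage of $\partial X_w$, a simple normal crossing divisor. In $K$-theory, $[\cO_{\widetilde X^u}]$ and $[\cO(-\partial\widetilde X_w)]$ push forward to $\sigma^u$ and $\xi_w$ (see \cite[Lemma~5.1]{BCMP3}). Put
\[ \widetilde{\mathcal Y}=(\widetilde X^{u_0}\times\widetilde X_w)\times_{X\times X}\cM,\qquad
\widetilde{\mathcal I}=\Bigl(\prod_{i=1}^nG\times^{B^-}\widetilde X^{u_i}\Bigr)\times_{X^n}\widetilde{\mathcal Y}. \]
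The base change of the smooth map above to $\widetilde X^{u_0}\times\widetilde X_w$ has source $B^-\times B\times\widetilde{\mathcal Y}$. So the first fiber product is transverse, also on each stratum. The second is a base change of a smooth locally trivial fibration with irreducible fibers.

It follows that $\widetilde{\mathcal I}$ is smooth, and that the pull-backs of $\partial\widetilde X_w$ and $\partial_\infty$ add up to a reduced normal crossing divisor $\mathcal E$. Moreover, the locus lying over the open cells and over the interior of $\cM$ is dense. By Lemma \ref{basic}, $\widetilde{\mathcal I}$ is then irreducible and birational to $I_x$. By transversality and the projection formula, $\zeta$ is the push-forward of $[\widetilde{\mathcal I}]$ in cohomology and of $[\cO(-\mathcal E)]$ in $K$-theory.

{\it Step 3: Cohomology.}
By Step 2,
\begin{equation}\label{cycle}
\zeta=\delta\,[D_x],
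\end{equation}
where $\delta$ is the degree of $I_x\to D_x$ if $x$ is admissible, and $\delta=0$ otherwise. The class $[D_x]$ is non-equivariantly nonzero, and it has degree zero exactly when $D_x=\cB$. Its restriction to $o$ is the multidegree of $D_x\cap\af$. As the weights of $\af$ are positive, this is nonzero exactly when $o\in D_x$. The three assertions follow from Step 1.

{\it Step 4: $K$-theory.}
Let $\widetilde I$ be the coarse space of $\widetilde{\mathcal I}$, let $E$ be the reduced image of $\mathcal E$, and let $\pi:\widetilde I\to\cB$ be the projection. The variety $\widetilde I$ is projective, and $(\widetilde I,E)$ is \'etale locally a finite quotient of a smooth variety with a normal crossing divisor. Hence $\widetilde I$ is $\mathbb Q$-factorial and klt, and $(\widetilde I,E)$ is log canonical \cite[Prop.~5.20]{KM}. The sheaf $\cO(-E)$ is the invariant part of the line bundle $\cO(-\mathcal E)$. So it is Cohen--Macaulay, and $\zeta=[R\pi_*\cO(-E)]$.

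Let $A$ be the Cartier divisor $\Theta_x\circ\phi=0$ on $\widetilde I$. By (\ref{theta}) its support is $E$. It is nef. It is also $\pi$-big, since $(\pi,\phi)$ is birational onto its image. For small rational $\varepsilon>0$ we have $0\leqslant E-\varepsilon A\leqslant(1-\varepsilon)E$, so $(\widetilde I,E-\varepsilon A)$ is klt.

The relative Kawamata--Viehweg theorem \cite[Thm.~1-2-5, Remark~1-2-6]{KMM} says the following. If $(\widetilde I,\Gamma)$ is klt, and $L$ is a $\mathbb Q$-Cartier integral Weil divisor with $L-K_{\widetilde I}-\Gamma$ both $\pi$-nef and $\pi$-big, then $R^j\pi_*\cO(L)=0$ for $j>0$. We apply it with $\Gamma=E-\varepsilon A$ and $L=K_{\widetilde I}+E$. Grothendieck duality now gives, in $K_T(\cB)$,
\begin{equation}\label{sheaf}
\zeta^\vee\cdot[\omega_\cB]=\pm[\cF],\qquad\text{where }\ \cF=\pi_*\cO(K_{\widetilde I}+E).
\end{equation}
The sheaf $\cF$ is a torsion-free $\cO_{D_x}$-module, because $\widetilde I$ is integral and dominates $D_x$. Thus $\cF$ is either zero or has support exactly $D_x$.

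To compute its rank on $D_x$, take a log resolution $\widehat I\to\widetilde I$, and let $\widehat E$ be the reduced preimage of $E$. The discrepancies of $(\widetilde I,E)$ are at least $-1$, and they exceed $-1$ for divisors which do not map into $E$. Hence $\omega_{\widehat I}(\widehat E)$ has direct image $\cO(K_{\widetilde I}+E)$. By generic smoothness, base change and adjunction, the rank of $\cF$ equals $\pg$ of the general fiber of $\widehat I\smallsetminus\widehat E\to D_x$. The map $\widehat I\smallsetminus\widehat E\to J_x$ is proper and birational. So the rank of $\cF$ is $\pg$ of the general fiber of $J_x\to D_x$. In particular, $\cF\neq0$ if and only if $x$ is admissible.

If $\cF=0$ then $\zeta=0$. Suppose $\cF\ne0$. Its non-equivariant class is nonzero, since its Hilbert polynomial is nonzero. Its rank on $\cB$ is nonzero exactly when $D_x=\cB$. Finally, the character of $H^0(\af,\cF)$ is
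\[ [\cF]|_o\cdot\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})^{-n}, \]
so $[\cF]|_o\neq0$ exactly when $D_x$ meets $\af$. We conclude by (\ref{sheaf}) and Step 1.
\end{proof}

\section{The action of polynomial loops}\label{loops}

We now compare the varieties $J_x$ along one step of the weak order. For $\beta\in\widetilde\Delta$ choose root vectors $e_{\pm\beta}$ which belong to an $\mathfrak{sl}_2$-triple, and put
\[ h_\beta(a)=\exp(a\,z^{\epsilon_\beta}e_{-\beta}),\qquad k_\beta(a)=\exp(a\,z^{-\epsilon_\beta}e_{\beta})\qquad(a\in\cx). \]
These are the images of the lower and the upper unitriangular matrices under a homomorphism $SL_2(\cx)\to G(\cx[z^{\pm1}])$.

The element $h_\beta(a)$ lies in $G(\cx[z])$, and its value at $z=0$ lies in $B^-$. It acts on a morphism $f:\pp^1\to X$ pointwise over $\cx$, and the result extends uniquely to $\infty$. It acts on $\cB$ through its values at $z_1,\dots,z_n$. These actions preserve the conditions $f(0)\in X^{u_0}$ and $\ev(f)\in X(b)$, but they may change the type of $f$.

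\begin{lemma}\label{rankone}
Let $\beta\in\widetilde\Delta$ and write $h=h_\beta$.
\begin{enumerate}
\item If $\beta$ is not an ascent of $x$ and $f$ has type $x$, then $h(a)f$ has type $x$ for all but at most one $a$.
\item Let $\beta$ be an ascent of $x$ and put $x'=s_\beta x$. There are a constant $\kappa\neq0$, an integer $m>0$ and a linear form $\tau$ on $V[z]$ with the following properties, for every $a\neq0$. If $f$ has type $x$, then $f'=h(a)f$ has type $x'$, and
\[ h(a)F_f=\kappa a^mF_{f'},\qquad\tau(F_{f'})=1/a . \]
Conversely, if $f'$ has type $x'$ and $\tau(F_{f'})=1/a$, then $h(-a)f'$ has type $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_\beta$. Let $\cN\subset G(\cx[[z^{-1}]])$ be the group of elements whose value at $\infty$ lies in $U$. Then $\cN=\cN_\beta\cdot k(\cx)$, where $\cN_\beta$ is the pro-unipotent radical of the minimal parahoric subgroup attached to $\beta$. The group $\cN_\beta$ is normalized by $h(a)$.

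If $f$ has type $x=(w,d)$, then on the formal disc at $\infty$ we have $f=gwP$ for some $g\in\cN$. Therefore
\begin{equation}\label{normal}
F_f=\psi\,g\,v_x\qquad\text{with }\ \psi\in1+z^{-1}\cx[[z^{-1}]].
\end{equation}
This holds, with the same $g$, when $\lambda$ is replaced by any dominant weight $\mu$ fixed by $W_P$ and $v_x$ by $z^{\langle\mu,d\rangle}v_{w\mu}$. Conversely, suppose that for all such $\mu$ the nowhere vanishing polynomial lift of $f$ has this form, up to a constant. Then $f$ has type $x$, as one sees from the degrees and the leading coefficients. Note that $h(a)$ carries a nowhere vanishing lift of $f$ to one of $h(a)f$. The $SL_2$ computations below are valid for all $\mu$, and we write them for $\lambda$.

(1) Here $v_x$ is fixed by $h(\cx)$, so it is a lowest weight vector for $SL_2$. Write $F_f=\psi\,g\,k(c)v_x$ with $g\in\cN_\beta$. If $1+ac\ne0$, then $h(a)k(c)v_x$ is a nonzero multiple of $k(c/(1+ac))v_x$. Since $h(a)$ normalizes $\cN_\beta$, the vector $h(a)F_f$ again has the form (\ref{normal}), up to a constant.

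(2) Here $v_x$ is a highest weight vector for $SL_2$, of weight $m=\langle w\lambda,\beta^\vee\rangle>0$. By the definition of $s_\beta x$, the vector $v_{x'}$ is a lowest weight vector of the same irreducible module. Hence there is a constant $\kappa\neq0$ such that
\begin{equation}\label{sl2}
h(a)v_x=\kappa\,a^m\,k(1/a)\,v_{x'}\qquad(a\neq0).
\end{equation}
Maps $f$ and $f'$ of types $x$ and $x'$ can be written as
\[ F_f=\psi\,g\,v_x,\qquad F_{f'}=\psi'g'k(c)\,v_{x'},\qquad\text{with }g,g'\in\cN_\beta . \]
All the assertions follow from (\ref{sl2}), once we show that $c$ is a linear function of $F_{f'}$.

Grade $V((z^{-1}))$ by the weights of $T$ and by the powers of $z$, giving $z^{-1}$ the weight $\delta_0$. Put $\hat\beta=\beta+\epsilon_\beta\delta_0$. The operators $\psi'-1$ and $g'-1$ raise weights by nonempty sums of positive affine roots, real or imaginary, different from $\hat\beta$. The root $\hat\beta$ is not a sum of two or more positive affine roots. So the component of $F_{f'}$ of weight $\mathrm{wt}(v_{x'})+\hat\beta$ is $c\,z^{-\epsilon_\beta}e_\beta v_{x'}$. The vector $e_\beta v_{x'}$ is nonzero because $m>0$. This gives the form $\tau$.
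\end{proof}

\begin{prop}\label{step}
Assume $u_0\leqslant x$, and let $\beta\in\widetilde\Delta$.
\begin{enumerate}
\item If $\beta$ is not an ascent of $x$, then $D_x$ is stable under $h_\beta(\cx)$.
\item If $\beta$ is an ascent and $x'=s_\beta x$, then $u_0\leqslant x'$ and $D_{x'}=\overline{h_\beta(\cx)D_x}$.
\item In the situation of (2), if $x'$ is admissible then so is $x$. The converse holds if $D_x$ is not stable under $h_\beta(\cx)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h=h_\beta$. In case (1), Lemma \ref{rankone} shows that each point of $I_x^\circ$ is carried into $I_x^\circ$ by almost all $h(a)$. Since $I_x^\circ$ has dense image in the closed set $D_x$, this set is stable.

Let $\beta$ be an ascent. By Lemma \ref{rankone}(2), the formula
\[ (a,b,F)\longmapsto\bigl(h(a)b,\ \kappa^{-1}a^{-m}h(a)F\bigr) \]
gives a bijection from $\cx^*\times I_x^\circ$ to the part of $I_{x'}^\circ$ where $\tau\ne0$. In particular $Y_{x'}$ is nonempty. The inverse recovers $a$ as $1/\tau$ and then applies $h(-a)$ and rescales. Both formulae are regular on the ambient spaces, so they pass to the closures and give an isomorphism
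\begin{equation}\label{iso}
\cx^*\times J_x\ \simeq\ J_{x'}\cap\{\tau\ne0\}.
\end{equation}
The right side is dense in the irreducible variety $J_{x'}$. This proves (2).

For (3), choose a dense open set $D^0\subset D_x$ over which the fibers of $J_x$ have their generic dimension, on every component, and their generic $\pg$. Let $J^0\subset J_x$ be its preimage. Let $S$ be the fiber of $J_{x'}$ over a general point $b\in D_{x'}$. The image of $\cx^*\times J^0$ is open and dense in $J_{x'}$, so it meets $S$ in a dense subset. By (\ref{iso}), the level set $S\cap\{\tau=1/a\}$ is isomorphic to the fiber of $J_x$ over $h(-a)b$.

Suppose first that $D_x$ is not stable. Then $\dim D_{x'}=\dim D_x+1$, so $\cx^*\times D_x\to D_{x'}$ is generically finite. Thus there are only finitely many $a\ne0$ with $h(-a)b\in D_x$, and for all of them $h(-a)b\in D^0$. The union of the corresponding level sets is closed and dense in $S$, hence equal to $S$. So $S$ is a finite, nonempty, disjoint union of general fibers of $J_x$. In both theories, $x'$ is admissible if and only if $x$ is.

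Suppose now that $D_x$ is stable. Then $D_{x'}=D_x$, and each component of $S$ has dimension one more than the fibers of $J^0$. So $x'$ is not admissible in cohomology, and $\tau$ is nonconstant on each component of $S$. Also $h(-a)b\in D^0$ for some $a$, hence for almost all $a$. If $\pg(S)>0$, property ($*$) shows that $x$ is admissible in $K$-theory.
\end{proof}

\section{The vanishing criterion}\label{criterion}

\begin{proof}[Proof of Thm. \ref{support}]
If $u_0\nleqslant x$ then $Y_x$ is empty, and the integral in Lemma \ref{formula} is zero. All three conditions then fail. So assume $u_0\leqslant x$. By Lemmas \ref{basic}(1) and \ref{main}(1), condition (a) says that $x$ is admissible and that $u_i\leqslant x$ for all $i$. Lemma \ref{main}(3) gives (a)$\Leftrightarrow$(c). By Lemma \ref{main}(2), it remains to prove the following statement:
\begin{center}
$x$ is admissible $\iff$ $x\leqslant_Lx'$ for some admissible $x'$ with $D_{x'}=\cB$.
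\end{center}

Given such an $x'$, choose a chain of ascents from $x$ to $x'$. All its members lie above $u_0$ by Prop.~\ref{step}(2). Admissibility then descends along the chain by Prop.~\ref{step}(3).

Conversely, let $x$ be admissible. We use induction on $\codim D_x$. If $D_x=\cB$, take $x'=x$. Otherwise, note that the elements $z^{\epsilon_\beta}e_{-\beta}$, for $\beta\in\widetilde\Delta$, generate a Lie algebra containing $z\,\mathrm{Lie}(G)[z]$. This maps onto $\mathrm{Lie}(G)^n$ under evaluation at the distinct nonzero points $z_1,\dots,z_n$. So the groups $h_\beta(\cx)$ generate a group which acts transitively on $\cB$, and one of them does not preserve $D_x$. By Prop.~\ref{step}, this $\beta$ is an ascent of $x$, the pair $s_\beta x$ is admissible, and $\dim D_{s_\beta x}=\dim D_x+1$. The induction hypothesis applies to $s_\beta x$.
\end{proof}

We record what the theorem says about the results of \cite{Mi1}. Part (1) below is the vanishing lemma of that paper. Part (2) is its Theorem 1 together with a converse, and part (3) is the $K$-theoretic form of that theorem.

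\begin{cor}\label{chev}
\begin{enumerate}
\item In cohomology, a nonzero coefficient $c_{u,v}^{w,d}$ with $d\ne0$ has polynomial degree less than $\ell(u)$.
\item In cohomology, multiplication by $\sigma^u$ has no nonzero mixed coefficient if and only if $\ell(u)\leqslant1$.
\item In $K$-theory, if $\ell(u)=1$ and $(w,d)\neq(v,0)$, then $c_{u,v}^{w,d}$ vanishes if and only if its non-equivariant specialization vanishes.
\end{enumerate}
\end{cor}

\begin{proof}
Use (c) with $u_0=v$ and $u_1=u$. A term $(w,d)\ne(v,0)$ of $\sigma^v\circ\sigma^u$ is a term of $\sigma^v\star\sigma^{u'}$ for some $u'\leqslant_Lu$, and necessarily $u'\neq1$. In cohomology, the polynomial degree of its coefficient is $\ell(u)-\ell(u')$. This proves (1), (3) and one direction of (2).

Let $\ell(u)\geqslant2$. Choose a simple reflection $s\leqslant_Lu$, and let $v$ be the longest element of $W^P$. An ordinary quantum product of two Schubert classes is never zero \cite{FW}, so $\sigma^v\star\sigma^s$ has a term $x=(w,d)$. Here $d\ne0$ for reasons of degree, and $u\leqslant v\leqslant x$. By (c), $c_{u,v}^{w,d}$ is nonzero, and its degree is $\ell(u)-1>0$.
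\end{proof}

{\it Example:} Let $X$ be the three-dimensional quadric, with Schubert classes $1,h,l,p$ of codimensions $0,1,2,3$. The weak order begins with
\[ 1<h<l<\{p,\ q\}<qh . \]
Since $l\star l=qh$ in cohomology, the terms of $l\circ l$ must be $l$, $p$, $q$ and $qh$. Indeed, let $\beta$ be the short simple root and $\theta$ the highest root. The Chevalley formula gives $l\circ l=\beta\theta\,l+\theta\,p+\beta\,q+qh$.

\section{The monomials of a coefficient}\label{monos}

For $K\subset\Delta$ let $L_K\subset P_K$ be the standard Levi and parabolic subgroups. Let $\af_K=(U\cap L_K)^no\subset\af$. This is the linear subspace spanned by the weights supported on $K$. Write $t^\nu=\prod t_\beta^{\nu_\beta}$ and $\nu(K)=\sum_{\beta\in K}\nu_\beta$. Let $T_{ad}$ be the quotient of $T$ by the center of $G$.

\begin{lemma}\label{multi}
Let $R\subset\af$ be a closed irreducible $T$-stable subvariety, and put $r(K)=\codim(R\cap\af_K,\af_K)$.
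\begin{enumerate}
\item The monomials of the equivariant cohomology class $[R]$ are the $t^\nu$ with $\nu(K)\geqslant r(K)$ for all $K$ and $\nu(\Delta)=r(\Delta)$.
\item Let $\mathcal G$ be a $T_{ad}$-equivariant coherent sheaf with support $R$, and expand its class in the variables $t_\beta=1-e^{-\beta}$. The form of lowest degree is a positive multiple of the polynomial $[R]$, and every monomial is divisible by a monomial of $[R]$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Our task is thus to compute the codimension of $D_x\cap\af_K$. The first step is a degeneration argument.

\begin{lemma}\label{lower}
If $u_0\leqslant x$, there is a pair $y\leqslant x$ which is admissible in cohomology and satisfies $D_y=D_x$.
\end{lemma}

\begin{proof}
Suppose $x=(w,d)$ is not admissible in cohomology. Then the fiber of $I_x$ over a general $b\in D_x$ has an image under $\phi$ which is projective of positive dimension. This image meets the hyperplane $\Theta_x=0$. By (\ref{theta}), the fiber contains a map $f$ which either has $\ev_\infty(f)\in\partial X_w$, or has a tree of some degree $e\neq0$ at $\infty$.

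In the first case $b\in D_{(w',d)}$ for some $w'<w$. In the second case, deleting the tree shows that $b\in D_{(w(e),d-e)}$. Since $D_x$ is irreducible, Lemma \ref{basic}(2) gives $D_x=D_y$ for some $y<x$. We finish by induction.
\end{proof}

Now assume $u_i\leqslant x=(w,d)$ for all $i$, and fix $K$. Let $\chi$ be a dominant cocharacter of $T$ with centralizer $L_K$. Put
\[ F=F_K=L_K\,w(d)P/P,\qquad F^+=P_K\,w(d)P/P . \]
Taking the limit under $\chi(a)$, as $a\to0$, defines a retraction $F^+\to F$. On $\af$ the same limit is the linear projection onto $\af_K$.

The set $X^{u_i}\cap F^+$ contains $w(d)P$. It is open in the Richardson variety $X^{u_i}\cap\overline{F^+}$, so it is irreducible. Its image under the retraction is $X^{u_i}\cap F$. This set is therefore irreducible, and it is closed and stable under $B^-\cap L_K$. Hence it is a Schubert variety $F^{\bar u_i}$, as claimed in the introduction.

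We apply the previous sections to $F$, to the derived group of $L_K$, and to $\bar u_0,\dots,\bar u_n$. This gives varieties $D_y^F$, indexed by the pairs $y$ for $F$. They lie in a product of flag varieties whose open cell is $\af_K$. A pair $y$ for $F$ consists of a $T$-fixed point and a curve class, so the inclusion $F\subset X$ turns it into a pair for $X$. This is the meaning of $y\leqslant x$, and it holds for only finitely many $y$.

\begin{prop}\label{levi}
With these notations,
\[ D_x\cap\af_K=\bigcup_{y\leqslant x}D_y^F\cap\af_K . \]
The codimension of this set in $\af_K$ is $\rho(K)$.
\end{prop}

\begin{proof}
A stable map to $F$ is also a stable map to $X$. So the right side is contained in the left by Lemma \ref{basic}(2).

The left side is the projection of $D_x\cap\af$ to $\af_K$, and the right side is closed. It is therefore enough to show that the right side contains the projection $\bar b$ of $b$, for $(b,f)$ general in $I_x$.

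In $\ev_\infty^{-1}(X_w)$, the maps which send each of the marked points $0,\dots,n$ into $Bw(d)P/P$ form a $U$-stable open set. It is nonempty by the construction in the proof of Lemma \ref{basic}(1). By Lemma \ref{basic}(3), we may thus assume that $f$ is a morphism from $\pp^1$ with $f(z_i)\in F^+$ for $0\leqslant i\leqslant n$.

Let $\bar f:\pp^1\to F$ extend the composition of $f$ with the retraction, and let $y$ be its type as a map to $F$. Let $e$ be its degree in $X$. The limit of $\chi(a)(b,f)$ as $a\to 0$ lies in $I_x$. It consists of $\bar b$ and of a stable map with main component $\bar f$, which has no trees over $f^{-1}(F^+)$. Write $\bar b=(\bar g_iB^-)$ with $\bar g_i\in U\cap L_K$. Then
\[ \bar f(0)\in F^{\bar u_0},\qquad\bar f(z_i)\in\bar g_iX^{u_i}\cap F=\bar g_iF^{\bar u_i}\quad(1\leqslant i\leqslant n), \]
so $\bar b\in D_y^F$. The tree at $\infty$, if there is one, has degree at most $d-e$ and joins $\bar f(\infty)$ to $X_w$. If there is none, then $\bar f(\infty)\in X_w$. In both cases $\bar f(\infty)\in X_{w(d-e)}$, which means that $y\leqslant x$. This proves the equality.

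If $y'\leqslant y$ as pairs for $F$, the same holds for the corresponding pairs for $X$. By Lemma \ref{lower} for $F$, we may therefore restrict the union to those $y$ which are admissible in cohomology. For such a $y$, Lemma \ref{main}(1) shows that $D_y^F$ meets $\af_K$ exactly when $y$ is a term of $\sigma^{\bar u_0}\circ\cdots\circ\sigma^{\bar u_n}$. By (\ref{cycle}), the codimension of $D_y^F$ is then the degree of its coefficient. The least of these codimensions is $\rho(K)$. It exists because $o\in D_x$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{monomials}]
Since $c\ne0$, the pair $x$ is admissible and $R=D_x\cap\af$ is nonempty. By Prop.~\ref{levi} we have $r(K)=\rho(K)$ for all $K$. In cohomology, $c$ is a positive multiple of $[R]$ by (\ref{cycle}), and Lemma \ref{multi}(1) applies.

In $K$-theory, apply Lemma \ref{multi}(2) to $\cF|_\af$. This sheaf is $T_{ad}$-equivariant, because the center of $G$ acts trivially on $\widetilde I$. By (\ref{sheaf}), $c$ is obtained from its class by multiplying with a unit of $\z[[t_\beta]]$ and substituting $t_\beta\mapsto-t_\beta/(1-t_\beta)$. Both operations preserve every monomial ideal. Hence they do not change the set of minimal monomials.
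\end{proof}

{\it Remark:} Let $x$ be a term of the $K$-theoretic EQ product. Among the terms $y\leqslant x$ of the cohomological EQ product, take any one whose coefficient has least degree. The case $K=\Delta$ of Prop.~\ref{levi} shows that $D_y=D_x$. So the lowest form of the $K$-theoretic coefficient of $x$ is a nonzero rational multiple of the cohomological coefficient of $y$. This holds even when the cohomological coefficient of $x$ itself is zero.

\section{Appendix - Proof of Lemma \ref{multi}}

We pass to a product of projective spaces, by a variant of the standardization used in \cite{CCMM}. Choose coordinates on $\af$ dual to a basis of weight vectors. To a coordinate belonging to the weight $\sum m_\beta\beta$, assign a sum of two squarefree monomials in new variables. Each of the two monomials contains $m_\beta$ variables of color $\beta$, for every $\beta$, and no variable is used twice anywhere. Add a large number of unused variables of each color.

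This defines an equivariant map $p:\bigoplus_{\beta\in\Delta}V_\beta\to\af$, where $T$ acts on $V_\beta$ with weight $\beta$. A sum of two squarefree monomials in disjoint nonempty sets of variables, minus any constant, is an irreducible polynomial. Hence $p$ is flat and surjective, with integral fibers. So $p^{-1}(R)$ is integral, and it has the same equivariant class as $R$. It descends to an irreducible subvariety
\[ \overline R\subset\pp=\prod_{\beta\in\Delta}\pp(V_\beta), \]
and $p^*\mathcal G$ descends to a sheaf $\overline{\mathcal G}$ with support $\overline R$. The classes of $\overline R$ and $\overline{\mathcal G}$ are those of $R$ and $\mathcal G$, with $t_\beta$ read as the class of a hyperplane. Any given monomial survives in the cohomology or $K$-theory of $\pp$ if enough unused variables were added.

Let $V_K=\bigoplus_{\beta\in K}V_\beta$. The projection to $V_K$ is the limit under a cocharacter, so it maps $p^{-1}(R)$ onto $p^{-1}(R)\cap V_K$. The restriction $p:V_K\to\af_K$ is flat and surjective. Therefore the projection of $\overline R$ to $\prod_{\beta\in K}\pp(V_\beta)$ has codimension $r(K)$.

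Theorem A of \cite{CCLMZ}, stated in terms of codimensions, says the following about an irreducible subvariety $\overline R\subset\pp$. A monomial $t^\nu$ of degree $\codim\overline R$ occurs in $[\overline R]$ if and only if, for every $K$, the number $\nu(K)$ is at least the codimension of the projection of $\overline R$ to the factors in $K$. This is (1).

The first assertion of (2) holds because the leading term of the class of a sheaf is its support cycle. Suppose that $\nu(K)<r(K)$ for some $K$. Then a general product of linear subspaces $\prod\pp^{\nu_\beta}\subset\pp$ misses $\overline R$. The class of $\overline{\mathcal G}$ restricts to zero on it, so $t^\nu$ does not occur in this class. Thus every monomial of the class satisfies $\nu(K)\geqslant r(K)$ for all $K$.

It remains to see that a minimal nonnegative integer solution $\nu$ of these inequalities has $\nu(\Delta)=r(\Delta)$. Transcendence degree is submodular, so
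\[ r(K)+r(K')\leqslant r(K\cup K')+r(K\cap K') . \]
It follows that the sets $K$ with $\nu(K)=r(K)$ are closed under unions. By minimality, every $\beta$ with $\nu_\beta>0$ lies in such a set. If $K$ is the union of all of them, then $\nu(\Delta)=\nu(K)=r(K)\leqslant r(\Delta)$. So equality holds, and $t^\nu$ is a monomial of $[R]$ by (1). \qed

\end{document}
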